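\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\SmallCover}{\textsc{Small-Cover}}

\title{Covering Polygons with Small Pieces:\\ A Short Proof by Growing Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A small piece of a polygon $P$, which may have holes, is a connected subpolygon that fits in an axis-aligned unit square. Aamand et al.\ [SoCG 2026] proved that local search is a PTAS for covering $P$ with the fewest small pieces. Their analysis reshapes the pieces into non-piercing regions and then invokes the local search theorem for such regions. We give a direct proof that needs neither step. It grows disjoint trees inside $P$ until each lies in just one piece of the local optimum and one piece of the global optimum. These trees become the edges of a planar graph, which gives the same ratio $1+O(1/\sqrt k)$ for swaps of size $k$. We also give short proofs that the scheme extends to polygons of arbitrary diameter, and that optimal covers and partitions have equal size.
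\end{abstract}

\section{Introduction}

An object that is too large for a machine or a container must be divided, and one would like to divide it into few parts. In a basic planar version of this task, the object is a polygon $P$ with $n$ vertices, and every part must be connected and fit in an axis-aligned unit square. Abrahamsen and Rasmussen~\cite{AR} gave a constant-factor approximation for polygons without holes, and Abrahamsen and Stade~\cite{AS} proved that this case is already NP-hard. Aamand, Abrahamsen, Browne, Goswami, Kasthurirangan, Kleist, Mitchell, Polishchuk, and Stade~\cite{source} then found a PTAS that also allows holes.

This paper gives a simpler proof of their theorem and of its two planar companions. Their hardness result in three dimensions is independent of these and is not treated here. We prove the following.

\begin{itemize}
\item A cover by complete pieces that no swap of size $k$ improves is a $(1+O(1/\sqrt k))$-approximation (Section~\ref{sec:tools}). Hence a $(1+\eps)$-approximate cover can be computed in time $(Dn)^{\poly(1/\eps)}$, where $D$ is the number of integer grid squares meeting $P$ (Section~\ref{sec:small}).
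\item For any diameter, such a cover can be computed in implicit form in time $(n/\eps)^{\poly(1/\eps)}$ (Section~\ref{sec:large}).
\item The minimum number of pieces is the same for covers and for partitions (Section~\ref{sec:partition}).
\end{itemize}

The heart of the matter is to compare two covers, one red and one blue, through a planar graph in which every point of $P$ lies in both ends of some red--blue edge. In~\cite{source}, the holes of the pieces are filled, and their boundaries are offset by amounts that depend on the lengths of the arcs shared with $\partial P$. A case analysis shows that the resulting regions are non-piercing. The comparison is then delegated to a theorem of Basu Roy, Govindarajan, Raman, and Ray~\cite{BGRR}, which has a substantial proof of its own.

We let the points change instead of the pieces. As a point grows into a tree, fewer pieces contain it, and we continue until one red and one blue piece remain. A single routing lemma shows that the other trees never block this growth. The same lemma draws the planar graph and turns covers into partitions. Its one geometric ingredient is that a square in general position covers at most one corner of a congruent square. The only results we import are Janiszewski's separation theorem and Frederickson's division of planar graphs.

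\subsection{Related Work}

The analysis of geometric local search by planar separators is due to Mustafa and Ray~\cite{MR} and Chan and Har-Peled~\cite{CH}. Suitable planar graphs were constructed for non-piercing regions in~\cite{BGRR,RR}, and for cross-free subgraphs in~\cite{RS}, by bypassing lenses, cells, or vertices. The closest precedent that we know for our growth step is due to Dalal, Gangopadhyay, Raman, and Ray~\cite{DGRR}. To obtain a planar graph on the points rather than on the regions, they use a sweeping theorem to shrink copies of regions until two points remain in each. Drawing edges through the regions is a familiar way to prove planarity or bound crossings, usually by a parity argument~\cite{PR,Kes,BRR}.

Several ingredients come from~\cite{source}: the local search algorithm, the use of one point per cell, the shrinking of squares into general position, and the description of a swap by a line arrangement. For large polygons, so do the distinction between fat and thin parts and the sampling of nested slabs. We replace their corridor decomposition by the shifting technique of Hochbaum and Maass~\cite{HM}. A recent paper~\cite{squares} simplifies the swap step, also by testing finitely many canonical placements, for the different problem of covering an orthogonal polygon by squares contained in it. Its approximation guarantee again rests on~\cite{BGRR,RR}.

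\subsection{Problem Formulation}

Polygons are compact, have connected interior, and may have holes. Squares are closed and axis-aligned. A \emph{small piece} of $P$ is a polygon contained both in $P$ and in a unit square. A \emph{small cover} is a family of small pieces with union $P$, and it is a \emph{small partition} if their interiors are disjoint. \SmallCover\ asks for a small cover of minimum size, denoted $\OPT$ or $\OPT(P)$.

A \emph{complete} piece $Q$ is the closure of a component of $P^\circ\cap S_Q$ for a square $S_Q$, where $^\circ$ denotes the interior. Its interior $Q^\circ$ is a component of $P^\circ\cap S_Q^\circ$, and
\begin{equation}\label{eq:complete}
\text{a path in $P^\circ\cap S_Q$ that meets $Q$ is contained in $Q$.}
\end{equation}
Every small piece extends to a complete small piece, so some optimal cover consists of complete pieces. A small cover is a \emph{$k$-local optimum} if it is impossible to exchange at most $k$ of its pieces for fewer small pieces and still cover $P$. Running times refer to the real RAM, with rounding allowed for locating points in the integer grid.

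\section{A PTAS for \SmallCover}

Section~\ref{sec:tools} bounds the size of a local optimum, and Section~\ref{sec:small} shows how to compute one. Section~\ref{sec:large} removes the dependence on the diameter, and Section~\ref{sec:partition} treats partitions.

\subsection{Tools for Local Search}\label{sec:tools}

We use two classical results. A closed set \emph{separates} two points outside it if they lie in different components of its complement.

\begin{lemma}[Janiszewski~\cite{Jan}; see {\cite[Section~1.1]{Pom}}]\label{lem:jan}
Let $A$ and $B$ be closed subsets of the sphere with $A\cap B$ connected. If neither $A$ nor $B$ separates two given points, then $A\cup B$ does not separate them.
\end{lemma}

\begin{lemma}[Frederickson~\cite{Fre}]\label{lem:division}
There is a constant $c_0$ such that, for every $k\ge c_0$, every planar graph with $N$ vertices has vertex sets $V_1,\dots,V_t$ of size at most $k$ with the following properties. Each vertex and each edge is contained in some $V_i$, and $\sum_i|\partial V_i|\le c_0N/\sqrt k$, where $\partial V_i$ consists of the vertices of $V_i$ that also belong to another $V_j$.
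\end{lemma}

Our goal is the following statement.

\begin{lemma}\label{lem:exchange}
Given a red and a blue small cover of $P$ by complete pieces, there is a planar graph on the disjoint union of the two covers such that every point of $P$ lies in both ends of some red--blue edge.
\end{lemma}

We first reduce to finitely many points and to general position. Given complete small pieces $Q_1,\dots,Q_m$, the lines through the edges of $P$ and of the squares cut $P$ into convex \emph{cells}. Each piece is a union of cells. Let $X$ consist of one interior point of each cell. Call a family of complete pieces \emph{generic} if their squares are congruent and no two of these have sides on a common line.

\begin{lemma}\label{lem:generic}
There is a generic family $Q_1',\dots,Q_m'$ with $Q_i'\subseteq Q_i$ and $X\cap Q_i\subseteq (Q_i')^\circ$ for all $i$.
\end{lemma}

\begin{proof}
Join the points of $X\cap Q_i$ by a path in $Q_i^\circ$. Shrink all squares about their centers to side $1-\delta$, and translate each by less than $\delta/2$ so that no two have sides on a common line. Each new square lies in the old one and, for small $\delta$, still has its path in its interior. Let $Q_i'$ be the complete piece of the new square that contains this path.
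\end{proof}

In the next two lemmas, all pieces belong to a fixed generic family. If $S'$ and $S''$ are squares of the family other than $S$, then
\begin{equation}\label{eq:corner}
(S^\circ\setminus S')\cup(S^\circ\setminus S'')\quad\text{is connected.}
\end{equation}
Indeed, each of the two sets is either $S^\circ$ or an L-shape that misses one corner of $S$, and they overlap near a corner that neither misses.

An \emph{obstacle} is a finite union of points and closed segments in $P^\circ$. A point $a\in Q^\circ$ \emph{escapes} an obstacle $T$ in the piece $Q$ if there are a piece $Q'\supseteq T$ and a path in $Q^\circ\setminus T$ from $a$ to a point outside $Q'$. The path may be trivial.

\begin{lemma}[Routing]\label{lem:route}
Suppose that $a$ and $b$ both escape each of the obstacles $T_1,\dots,T_s$ in $Q$. Suppose also that, for $i\ne j$, the set $T_i\cap T_j$ is either empty, or connected and not contained in $Q$. Then some polygonal path in $Q^\circ$ joins $a$ to $b$ and avoids all the obstacles.
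\end{lemma}

\begin{proof}
Write $S=S_Q$ and discard the obstacles that miss $Q^\circ$. We first show that a single obstacle $T$ does not separate $a$ from $b$ within $S^\circ$. Follow the escape path from $a$ to a point outside a piece $Q'\supseteq T$, and then continue in $Q^\circ$ until first reaching $T$. By~\eqref{eq:complete}, this continuation visits a point outside $S_{Q'}$. So $a$ is joined in $S^\circ\setminus T$ to $S^\circ\setminus S_{Q'}$. Likewise, $b$ is joined to $S^\circ\setminus S_{Q''}$ for some piece $Q''\supseteq T$. These two sets avoid $T$, and their union is connected by~\eqref{eq:corner}.

Now work on the sphere. Let $E$ be the complement of $S^\circ$, let $F_0$ be the complement of $Q^\circ$, and let $F_i=E\cup(T_i\cap Q^\circ)$ for $i\ge1$. Since $Q\cap P^\circ\subseteq Q^\circ\cup\partial S$, these sets are closed. None of them separates $a$ from $b$. We have $F_0\cap F_i=E$. For distinct $i,j\ge 1$, any point of $T_i\cap T_j\cap Q^\circ$ is joined within $T_i\cap T_j$ to a point outside $Q$, and this path stays in $Q^\circ$ until it reaches $\partial S\subseteq E$. Thus every $F_i\cap F_j$ is connected and contains $E$, and hence the same holds for $(F_0\cup\dots\cup F_{i-1})\cap F_i$. By Lemma~\ref{lem:jan} and induction, $F_0\cup\dots\cup F_s$ does not separate $a$ from $b$. Its complement is the open set $Q^\circ\setminus\bigcup_iT_i$.
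\end{proof}

A \emph{tree} is a polygonal tree in $P^\circ$, possibly a single point. Let $H(T)$ be the set of pieces that contain the \emph{whole} tree $T$.

\begin{lemma}[Growing]\label{lem:grow}
Consider finitely many disjoint trees whose sets $H(\cdot)$ are pairwise incomparable under inclusion. Let $T$ and $T'$ be two of them that lie in a piece $Q$, each with at most one leaf and no other point outside $Q^\circ$. Then some simple polygonal path in $Q^\circ$ starts on $T$, otherwise avoids all the trees, and ends outside some piece of $H(T)$.
\end{lemma}

\begin{proof}
Any third tree lies in a piece that does not contain $T$. Hence the points of $T\cap Q^\circ$ escape it by walking along $T$. The same holds for $T'$. By Lemma~\ref{lem:route}, some path in $Q^\circ$ leads from $T$ to $T'$ and avoids all other trees.

Some piece of $H(T)$ does not contain $T'$. Stop the path just before it first hits $T'$, and walk closely around $T'$ until outside that piece. As $T'$ touches $\partial Q$ in at most one leaf, one of the two directions around $T'$ does this within $Q^\circ$. Finally, delete everything before the last visit to $T$, and remove loops.
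\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:exchange}]
Apply Lemma~\ref{lem:generic} to the red and blue pieces together, and work with the generic family. A new piece contains a point of $X$ exactly when the old piece contains its cell. It therefore suffices to prove the following claim and apply it to the one-point trees given by $X$.

\begin{quote}
\emph{Consider finitely many disjoint trees such that each $H(T)$ has pieces of both colors, and $T$ lies in the interior of every piece of $H(T)$. Then some planar graph on the pieces has a red--blue edge within every $H(T)$.}
\end{quote}

We use induction on $\sum_T|H(T)|$ and take the first case that applies.

\medskip\noindent\textbf{Case 1: $H(T')\subseteq H(T)$ for two distinct trees.}
Delete $T$. The edge that serves $T'$ also serves $T$.

\medskip\noindent\textbf{Case 2: some piece $Q$ contains exactly one tree $T$.}
Delete $T$ and take a graph for the other trees. They do not need the edges at $Q$. Replace these edges by a single edge from $Q$ to a piece of the other color in $H(T)$. Adding a pendant edge preserves planarity.

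\medskip
From now on, Lemma~\ref{lem:grow} applies to every tree $T$ and every $Q\in H(T)$.

\medskip\noindent\textbf{Case 3: $|H(T)|\ge3$ for some tree.}
Choose $Q\in H(T)$ so that $H(T)$ has at least two pieces of the color opposite to $Q$, and take the path of Lemma~\ref{lem:grow}. After a slight perturbation, it crosses the boundaries of the squares transversally and one at a time. Add it to $T$, up to a point just beyond its first exit from a piece of $H(T)$. Then $H(T)$ loses exactly one piece, which is not $Q$, so it still has both colors. Apply induction. An edge for the larger tree also serves the original one.

\medskip\noindent\textbf{Case 4: the sets $H(T)$ are distinct red--blue pairs.}
We show that the graph with these pairs as edges is planar. Ignore the pieces that contain no tree.

First we extend each tree in two directions. For each tree $T$ and each $Q\in H(T)$ in turn, write $H(T)=\{Q,Q'\}$ and take the path of Lemma~\ref{lem:grow} in $Q^\circ$. It must leave $Q'$. Add it to $T$, up to its first point $p_{T,Q}$ on $\partial S_{Q'}$. This does not change $H(T)$, and $T$ touches the boundary of each of its two pieces in at most one leaf, so Lemma~\ref{lem:grow} remains applicable. Afterwards, draw from each $p_{T,Q}$ a short segment in $Q^\circ$ that points out of $S_{Q'}$. We call it a \emph{tip of $Q$}. If the tips are short enough, they are disjoint and meet the trees only at their starting points.

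Let $U_Q\subseteq Q$ be the union of the tips of $Q$ and the trees contained in $Q$. For distinct pieces,
\begin{equation}\label{eq:meet}
\text{$U_Q\cap U_{Q'}$ is the tree $T$ with $H(T)=\{Q,Q'\}$, or is empty if there is no such tree.}
\end{equation}
Now, for each piece $Q$ in turn, we join the free ends of its tips by paths in $Q^\circ$ that avoid every other $U_{Q'}$, and add these paths to $U_Q$. This preserves~\eqref{eq:meet}. To see that the paths exist, we check the hypotheses of Lemma~\ref{lem:route} for the obstacles $U_{Q'}$ with $Q'\ne Q$.
\begin{itemize}
\item By~\eqref{eq:meet}, two obstacles are disjoint or meet in a tree that is not contained in $Q$.
\item The free end of the tip at $p_{T,Q}$ escapes every $U_{Q'}$. If $Q'\in H(T)$, it is already outside $Q'$. Otherwise, the tip and $T$ avoid $U_{Q'}$, and we can walk along them to a point outside $Q'$.
\end{itemize}

Let $W_Q$ be the union of the tips of $Q$ and the paths joining them. The sets $W_Q$ are connected and pairwise disjoint. The joining paths avoid all trees, since each tree belongs to two of the sets $U_{Q'}$. So a tree $T$ with $H(T)=\{Q,Q'\}$ meets these sets only in $p_{T,Q}\in W_Q$ and $p_{T,Q'}\in W_{Q'}$. Draw the edge $QQ'$ along $T$ between these two points, and contract a spanning tree of each $W_Q$. This is a plane drawing of the graph.
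\end{proof}

The standard exchange argument~\cite{MR,CH} now gives the approximation ratio.

\begin{corollary}\label{cor:ratio}
There is a constant $c$ such that, for $k\ge c$, every $k$-local optimum consisting of complete pieces has size at most $(1+c/\sqrt k)\,\OPT$.
\end{corollary}

\begin{proof}
Color the $r$ pieces of the local optimum red, and the $q=\OPT$ complete pieces of an optimal cover blue. Apply Lemma~\ref{lem:division} to the graph of Lemma~\ref{lem:exchange}. For a fixed $i$, remove the red pieces of $V_i\setminus\partial V_i$ and insert the blue pieces of $V_i$. All neighbors of a removed piece are in $V_i$, so the result covers $P$. By local optimality, $V_i\setminus\partial V_i$ has at most as many red pieces as $V_i$ has blue ones. Summing over $i$ gives
\[
r\le q+\sum_i|\partial V_i|\le q+c_0(r+q)/\sqrt k .
\]
For $\sqrt k\ge 2c_0$, this yields $r\le(1+4c_0/\sqrt k)\,q$.
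\end{proof}

\subsection{Polygons of Small Diameter}\label{sec:small}

A square has at most $n$ complete pieces. Indeed, unless the square lies in $P$, each of them borders an edge of $P$ inside the square, and each edge borders at most one of them there. So the integer grid gives a cover by at most $Dn$ complete pieces. It remains to find improving swaps.

\begin{lemma}\label{lem:swap}
Given a small cover by $m$ complete pieces, one can exchange at most $k$ of them for fewer complete small pieces, or certify that the cover is a $k$-local optimum, in time $(n+m)^{O(k^2)}$.
\end{lemma}

\begin{proof}
Try every set of $j\le k$ pieces to remove. Let $z\in\mathbb R^d$, with $d=2(j-1)$, list the centers of $j-1$ new squares. We restrict $z$ to an integer box large enough to allow all squares that meet $P$. Call $z$ \emph{good} if the cover can be restored by taking at most one complete piece from each new square. A given $z$ can be tested by trying all such choices.

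Consider the lines through the edges of $P$, of the retained squares, and of the new squares. Their directions are fixed and their offsets are affine in $z$. The order of two parallel lines is therefore the sign of an affine function of $z$. So is the position of the crossing of two lines relative to a third. These $O((n+m)^3)$ signs determine the labeled line arrangement: its cells, their adjacencies, and the side of each line on which each cell lies. Hence they determine which cells lie in $P$, in each retained piece, and in each new square. The complete pieces of a square are the connected groups of cells lying in both $P$ and the square. So the signs determine whether $z$ is good.

It thus suffices to test one point in every face of the hyperplane arrangement formed by these affine functions and the sides of the box. Such a face is the relative interior of a polytope. It contains the centroid of any maximal affinely independent set of vertices of that polytope. Each vertex is the intersection of $d$ hyperplanes, so we test all centroids of at most $d+1$ such intersection points. There are $(n+m)^{O(k^2)}$ of them.
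\end{proof}

\begin{theorem}\label{thm:ptas}
Let $P$ be a polygon with $n$ vertices, possibly with holes, that meets $D$ squares of the integer grid. For $0<\eps<1$, a small cover of $P$ with at most $(1+\eps)\OPT$ pieces can be computed in time $(Dn)^{\poly(1/\eps)}$.
\end{theorem}

\begin{proof}
Choose $k=O(1/\eps^2)$ with $k\ge c$ and $c/\sqrt k\le\eps$. Start from the grid cover and apply Lemma~\ref{lem:swap} until no swap exists. There are at most $Dn$ swaps, and Corollary~\ref{cor:ratio} applies to the result.
\end{proof}

We enumerated centroids for brevity. Listing the faces with the algorithm of~\cite{EOS} lowers the exponent in Lemma~\ref{lem:swap} to $O(k)$ for fixed $k$, as in~\cite{source}.

For rational input, the numbers also stay short. Suppose that the bounding box of $P$ and the lines through its edges are described by $b$-bit integers, and let $M$ be an even common denominator of the current centers. The hyperplanes above have integer normals of $O(b)$ bits, and their constant terms are multiples of $1/M$. By Cramer's rule, a swap multiplies the common denominator by an integer of $O(b\cdot\poly(k))$ bits. The bit length thus grows only additively from swap to swap, and no coordinates need to be readjusted.

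\subsection{Polygons of Large Diameter}\label{sec:large}

In general, $\OPT$ is not bounded in terms of $n$. An \emph{implicit cover} consists of an upper bound $\lambda$ on the size of a small cover, and a data structure that lists the pieces of this cover containing a query point. We first treat convex polygons, and then cut $P$ into convex parts. Let $L$ be a positive integer.

\begin{lemma}\label{lem:convex}
For a convex polygon $K$ with at most eight vertices, one can compute in time $(2L)^{\poly(L)}$ an implicit cover with query time $\poly(L)$ and $\lambda\le(1+O(1/L))\OPT(K)+O(L^2)$.
\end{lemma}

\begin{proof}
For a convex polygon, $\OPT$ is simply the least number of unit squares whose union contains it. In particular, it is monotone under inclusion. Assume that the longer side of the bounding box of $K$ is horizontal and has length $w$. Then $\OPT(K)\ge\max(w,\operatorname{area}K)$. If $\operatorname{area}K\ge Lw$, use the integer grid, with $\lambda=\operatorname{area}K+O(w+1)$.

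Otherwise, all vertical chords of $K$ have length at most $2L$. So $K$ lies within vertical distance $2L$ of a segment joining a leftmost and a rightmost point, whose slope is in $[-1,1]$. For $s\in\{1,\dots,L\}$, cut $K$ into \emph{slabs} by the lines $x\in s+L\mathbb Z$. Each slab fits in an $L\times5L$ box. A unit square is cut for at most one $s$, so for some $s$ the optima of the slabs sum to at most $(1+1/L)\OPT(K)$. We carry out the following construction for every $s$ and keep the best result.

Cover the $O(1)$ slabs containing a vertex of $K$ by the grid, using $O(L^2)$ pieces. The other slabs form $O(1)$ runs, each lying between two fixed edges of $K$. Translating along the lower edge shows that the slabs of a run are nested up to translation, say $K_1\subseteq\dots\subseteq K_t$, where $t\le w/L$. Let $g=\lceil t/L^2\rceil$ and $j^*=\min(g\lceil j/g\rceil,t)$. Apply Theorem~\ref{thm:ptas} with accuracy $1/(2L)$ to the at most $L^2$ slabs $K_{j^*}$, and cover each $K_j$ by a translate of the squares found for $K_{j^*}$. As $j^*\le j+g$, monotonicity gives
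\[
\sum_{j}\OPT(K_{j^*})\le\sum_j\OPT(K_j)+g\,\OPT(K_t)\le\sum_j\OPT(K_j)+O(t+L^2).
\]
Since $t\le\OPT(K)/L$, the bound on $\lambda$ follows. To answer a query, locate its slabs by rounding and scan the $O(L^2)$ squares used for each.
\end{proof}

\begin{theorem}\label{thm:large}
For any polygon with $n$ vertices and any $0<\eps<1$, one can compute in time $(n/\eps)^{\poly(1/\eps)}$ an implicit cover with $\OPT\le\lambda\le(1+\eps)\OPT$ and query time $\poly(n/\eps)$.
\end{theorem}

\begin{proof}
Let $L=\Theta(1/\eps)$ be large enough, and let $\Delta$ be the longer side of the bounding box of $P$. Since $P$ is connected, $\OPT\ge\Delta$. If $\Delta\le n^{10}L^3$, apply Theorem~\ref{thm:ptas} and store the cover explicitly. So assume that $\Delta>n^{10}L^3$, and let $N=n^4L$.

For $s\in\{1,\dots,N\}$, draw the lines $x=v_x\pm s$ and $y=v_y\pm s$ for all vertices $v$ of $P$. They cut the bounding box into $O(n^2)$ rectangles. A rectangle that contains a vertex $v$ lies in the square of side $2N$ centered at $v$. We cover $P$ within these $n$ squares by the grid, using $O(n^2N^2)=O(n^{10}L^2)$ pieces. In any other rectangle, the edges of $P$ appear as disjoint chords, so $P$ splits there into at most $n$ convex \emph{parts}. The chords bounding a part cut off different corners of the rectangle, so a part has at most eight vertices. Apply Lemma~\ref{lem:convex} to all $O(n^3)$ parts, add up the bounds, and keep the best $s$.

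To analyze this, fix an optimal cover. Each of its squares is cut by a line for at most $2n$ values of $s$. So for some $s$, at most $2n\OPT/N$ squares are cut. A piece with an uncut square meets the interior of at most one part, and any other piece meets $O(n^3)$ parts. Each part $K$ is covered by the squares of the pieces meeting its interior. Hence
\[
\sum_K\OPT(K)\le\OPT+O(n^4/N)\,\OPT=(1+O(1/L))\,\OPT .
\]
The additive terms total $O(n^{10}L^2)=O(\OPT/L)$, which gives the bound on $\lambda$. A query scans the stored grid pieces and queries the parts.
\end{proof}

\subsection{From Covers to Partitions}\label{sec:partition}

The routing lemma also shows that overlaps never save a piece. Consequently, Theorem~\ref{thm:large} approximates the size of an optimal small partition as well.

\begin{theorem}
Every polygon, possibly with holes, has a small partition with $\OPT$ pieces.
\end{theorem}

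\begin{proof}
Let $Q_1,\dots,Q_q$ be an optimal cover by complete pieces, and take $X$ and $Q_1',\dots,Q_q'$ as in Lemma~\ref{lem:generic}. Let $X_i$ consist of the points of $X$ that lie in $Q_i$ and in no earlier piece. By optimality, $X_i$ is nonempty.

For $i=1,\dots,q$, we construct a connected obstacle $U_i\subseteq(Q_i')^\circ$ that contains $X_i$ and avoids $U_1,\dots,U_{i-1}$. For $j<i$, the points of $X_i$ lie outside $Q_j'\supseteq U_j$, so they escape $U_j$ trivially. The earlier obstacles are disjoint, so Lemma~\ref{lem:route} provides the paths that form $U_i$.

Thicken the sets $U_i$ to disjoint polygons $N_i\subseteq Q_i$. Let $C$ be an open cell, and let $W$ be a component of $C\setminus\bigcup_iN_i$. The union of the $N_i$ contains a neighborhood of the point of $X$ in $C$, so $W$ shares a boundary segment inside $C$ with some $N_i$. Then $Q_i$ meets $C$ and hence contains it. Assign $\overline W$ to $N_i$. Once all components of all cells are assigned, we have $q$ polygons with disjoint interiors and union $P$, and the $i$th one lies in $Q_i$.
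\end{proof}

\end{document}
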